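\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alg}{\mathfrak{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\wlim}{w-lim}

\title{A short proof of the description of characters\\
on the infinite wreath product.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a topological group and $\Sym_\infty$ the infinite symmetric
group. Dudko and Nessonov classified the indecomposable characters of the
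wreath product $\Gamma\wr\Sym_\infty$. We give a short self-contained proof
of their theorem. It rests on two rules for removing an index from under the
trace, and on one positivity argument. That argument is applied to
projections weighted by the inverse of Okounkov's asymptotic operator, so
that discreteness of the spectrum no longer needs a proof of its own.
Thoma's theorem is not used; it is recovered when $\Gamma$ is trivial.
\end{abstract}

\section{Introduction}

\paragraph{1.1. The wreath product.}
Let $\Sym_\infty=\bigcup_n\Sym_n$ be the group of permutations of $\N$ that
move finitely many points. Given a topological group $\Gamma$ with unit $e$,
write $\Gamma_e^\infty=\bigcup_n\Gamma^n$ for the group of sequences
$\gamma=(\gamma_1,\gamma_2,\ldots)$ in $\Gamma$ that are eventually equal to
$e$. The {\it wreath product} $G=\Gamma\wr\Sym_\infty$ consists of the
products $s\gamma$, where $s\in\Sym_\infty$ and $\gamma\in\Gamma_e^\infty$,
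with the relation
\begin{equation}\label{product}
s\gamma s^{-1}=\left(\gamma_{s^{-1}(1)},\gamma_{s^{-1}(2)},\ldots\right).
\end{equation}
It carries the inductive limit topology: a function on $G$ is continuous
when it is continuous on every set $s\Gamma^n$. We identify $h\in\Gamma$
with $(h,e,e,\ldots)$. The {\it support} of $s\gamma$ is the finite set
$\{k\mid s(k)\ne k\text{ or }\gamma_k\ne e\}$. Elements with disjoint
supports commute. For $X\subset\N$, let $G_X$ be the subgroup of elements
supported in $X$.

\paragraph{1.2. The results.}
We prove the classification of the indecomposable characters of $G$ (Theorem
\ref{mainth}). For trivial $\Gamma$ it is due to Thoma \cite{Thoma}, with
later proofs by Vershik and Kerov \cite{VK}, Okounkov \cite{Ok}, and Gohm
and K\"ostler \cite{GK}. Finite groups $\Gamma$ were treated by Boyer
\cite{Boyer}, and compact ones by T.~Hirai and E.~Hirai (see
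\cite{HHH1,HHH2}). The general theorem belongs to Dudko and Nessonov
\cite{DN1}, who extended Okounkov's method, itself based on the work of
Olshanski \cite{Ol}. Theirs is the closest earlier proof, and the simplest
we know that covers non-compact $\Gamma$.

From \cite{Ok,DN1} we take the asymptotic operator $\Ok$, the algebra $\Alg$
generated by $\Ok$ and $\Gamma$, the statements of Lemmas \ref{central} and
\ref{cycles}, and the use of (anti)symmetrizers to obtain integers. The last
device appeared earlier in the work of Doplicher, Haag and Roberts on
particle statistics \cite{DHR}. The proof is simplified in three places.

\begin{itemize}
\item[\it (a)] {\it The discreteness step disappears.} The earlier spectral
proofs first show, by a separate estimate, that $\Ok$ has discrete spectrum
(\cite[Theorem 1]{Ok}, \cite[Lemma 25]{DN1}, \cite[Section 6]{GK}), and then
apply the antisymmetrizer to one eigenvalue at a time. We replace a
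projection $E$ by $E|\Ok|^{-1}$. All cycles then contribute the same number,
up to sign, and the antisymmetrizer can be applied to a whole spectral
interval (Lemma \ref{integer}). Discreteness is a by-product.

\item[\it (b)] {\it One lemma supplies all the algebra.} Lemma \ref{remove}
says how to remove an index from under the trace. Centrality of $\Ok$ in
$\Alg$ follows in three lines, and the formula for the trace follows by
induction. This replaces the representation of $G\times G$, the projections
onto invariant vectors, the conjugacy lemmas and the multiple Ces\`aro sums
used in \cite[Lemmas 13--15, 21--24]{DN1}. We need neither Olshanski
semigroups nor the noncommutative de Finetti theorem that takes their place
in \cite{GK}.

\item[\it (c)] {\it Existence needs only finite tensor powers.} Positive
definiteness is seen by multiplying out the character formula (Section
\ref{two}). This is the idea of Okounkov's mixtures \cite[Section 3]{Ok},
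carried out for functions instead of representations.
\end{itemize}

The necessity part of Theorem \ref{mainth}, which is the main theorem of
\cite{DN1}, is proved in Sections \ref{three} and \ref{four}. They do not
depend on subsection 1.4 or Section \ref{two}. We use only the GNS
construction, the bicommutant and spectral theorems, weak compactness of the
unit ball of a $W^*$-algebra, and the structure of finite-dimensional
$C^*$-algebras. Separability of $\Gamma$ is not assumed.

\paragraph{1.3. Basic definitions and conjugacy classes.}
Representations are always unitary and strongly continuous.

\begin{Def}
A {\it character} of a group is a continuous, central, positive definite
function that equals $1$ at the unit. It is {\it indecomposable} if its GNS
representation generates a factor.
\end{Def}

For a character $\phi$ of $G$, let $(\pi,\mathcal H,\xi)$ be the GNS triple,
and put
\[
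\M=\pi(G)'',\qquad \tau(x)=(x\xi,\xi)\quad(x\in\M).
\]
We write $g$ instead of $\pi(g)$. The state $\tau$ is weakly continuous, and
it is a trace because $\phi$ is central. It is also faithful: if $x\xi=0$,
then $\|xg\xi\|^2=\tau(g^{-1}x^*xg)=\tau(x^*x)=0$ for all $g\in G$, so
$x=0$.

Let $X/s$ denote the set of orbits of $s$ on an invariant set $X$. For
$g=s\gamma$, $p\in\N/s$ and $k\in p$, put
\begin{equation}\label{tilde}
\tilde\gamma(p)=\gamma_k\,\gamma_{s^{-1}(k)}\cdots\gamma_{s^{1-|p|}(k)}.
\end{equation}
The conjugacy class of $\tilde\gamma(p)$ in $\Gamma$ does not depend on $k$.
Conjugating $g$ by a permutation relabels the orbits. Conjugating it by
$\eta\in\Gamma_e^\infty$ turns each $\gamma_j$ into
$\eta_{s(j)}\gamma_j\eta_j^{-1}$, and hence conjugates $\tilde\gamma(p)$. So
the family of pairs $(|p|,\text{class of }\tilde\gamma(p))$ is a conjugacy
invariant of $g$.

\paragraph{1.4. The multiplicativity.}
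We need one half of the standard criterion (see \cite{Thoma} and
\cite[Proposition 6]{DN1}). The other half is a consequence of Theorem
\ref{mainth}.

\begin{Prop}\label{mult}
Let $\phi$ be a character of $G$ such that $\phi(gg')=\phi(g)\phi(g')$
whenever $g$ and $g'$ have disjoint supports. Then $\phi$ is indecomposable.
\end{Prop}

\begin{proof}
Let $Z$ be a central projection of $\M$ and let $\varepsilon>0$. Choose a
finite set $X$ and a linear combination $x$ of elements of $G_X$ with
$\|(x-Z)\xi\|<\varepsilon$. Put $y=sxs^{-1}$, where $s\in\Sym_\infty$ and
$s(X)\cap X=\emptyset$. Since $\tau$ is a trace and $Z$ is central,
$\|(y-Z)\xi\|<\varepsilon$ as well. By hypothesis,
$(x\xi,y\xi)=\tau(y^*)\tau(x)=|\tau(x)|^2$. Letting $\varepsilon\to0$ gives
$\tau(Z)=\tau(Z)^2$. As $\tau$ is faithful, $Z=0$ or $Z=I$.
\end{proof}

\paragraph{1.5. The main result.}
Thoma's characters of $\Sym_\infty$ are products over cycles, in which a
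cycle of length $l>1$ contributes
$\sum\alpha_k^l+(-1)^{l-1}\sum\beta_k^l$. For the wreath product, each
parameter comes with a representation of $\Gamma$. Consider the following
data:
\begin{itemize}
\item non-increasing sequences $\{\alpha_k\}$, $\{\beta_k\}$ of positive
numbers, each of which may be empty, finite or infinite;
\item finite-dimensional irreducible representations $\varrho_k^+$,
$\varrho_k^-$ of $\Gamma$ such that
\begin{equation}\label{cond}
\delta=1-\sum_k\alpha_k\dim\varrho_k^+-\sum_k\beta_k\dim\varrho_k^-\ge0;
\end{equation}
\item a character $\chi_0$ of $\Gamma$, that is, the normalized character of
a representation $\varrho^0$ of finite type (not necessarily a
factor-representation).
\end{itemize}
With $\Tr$ the usual matrix trace, define for $l\ge1$ and $h\in\Gamma$
\begin{equation}\label{fl}
f_l(h)=\mathbf 1_{\{l=1\}}\,\delta\,\chi_0(h)
+\sum_k\alpha_k^l\Tr\varrho_k^+(h)
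+(-1)^{l-1}\sum_k\beta_k^l\Tr\varrho_k^-(h).
\end{equation}

\begin{Th}[Dudko--Nessonov]\label{mainth}
A function $\phi$ on $\Gamma\wr\Sym_\infty$ is an indecomposable character
if and only if, for some data as above,
\begin{equation}\label{formula}
\phi(s\gamma)=\prod_{p\in\N/s}f_{|p|}\left(\tilde\gamma(p)\right)
\quad\text{for all }s\in\Sym_\infty,\ \gamma\in\Gamma_e^\infty.
\end{equation}
\end{Th}

Since $f_1(e)=1$, almost all factors in (\ref{formula}) equal $1$.

\begin{Rem}
In \cite[Theorem 7]{DN1} the factors of $\tilde\gamma(p)$ are printed in the
opposite order. The order (\ref{tilde}) is the one required by
(\ref{product}), and it is the one used in \cite[Lemma 23]{DN1} and in the
restatement of the theorem in \cite{DN2}.
\end{Rem}

If $\Gamma$ is locally compact and abelian, then the $\varrho_k^\pm$ are
points of the dual group, and by Bochner's theorem $\chi_0$ is the Fourier
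transform of a probability measure on it. This gives \cite[Theorem 8]{DN1}.

\section{Realizations of the characters.}\label{two}

Here we prove the sufficiency part of Theorem \ref{mainth}. Recall that
sums, products and pointwise limits of positive definite functions are
positive definite. So is the extension by zero of a positive definite
function on a subgroup, since its matrices are block diagonal with respect
to the cosets.

\paragraph{2.1. The elementary functions.}
For a sequence $u=(u_l)_{l\ge1}$ of central functions on $\Gamma$ and a
finite set $X\subset\N$, put
\[
\Phi_X^u(s\gamma)=\prod_{p\in X/s}u_{|p|}\left(\tilde\gamma(p)\right)
\qquad(s\gamma\in G_X).
\]
This function is positive definite in each of the following three cases.
\begin{itemize}
\item[\it (i)] $u_l=\alpha^l\Tr\varrho$, where $\alpha>0$ and $\varrho$ acts
in a finite-dimensional space $V$. Let $G_X$ act in $V^{\otimes X}$, with
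$\gamma$ acting as $\bigotimes\varrho(\gamma_k)$ and $s$ moving the $k$-th
factor to the place $s(k)$. In an orthonormal basis of $V$, the trace of
$s\gamma$ is
\[
\sum_{(i_k)}\ \prod_{k\in X}\varrho(\gamma_k)_{i_{s(k)},\,i_k}
=\prod_{p\in X/s}\Tr\varrho\left(\tilde\gamma(p)\right).
\]
So $\Phi_X^u$ is $\alpha^{|X|}$ times the trace of a unitary representation.

\item[\it (ii)] $u_l=(-1)^{l-1}\beta^l\Tr\varrho$, where $\beta>0$. This is
case {\it (i)} multiplied by the sign of $s$.

\item[\it (iii)] $u_1=\delta\chi_0$ and $u_l=0$ for $l>1$. Then $\Phi_X^u$
is the function $\delta^{|X|}\prod_{k\in X}\chi_0(\gamma_k)$ on $\Gamma^X$,
extended by zero.
\end{itemize}

\paragraph{2.2. The character formula.}

\begin{Prop}\label{exist}
The function $\phi$ defined by (\ref{fl}) and (\ref{formula}) is an
indecomposable character.
\end{Prop}

\begin{proof}
By (\ref{fl}), $f=\sum_{j\in J}u^j$, where each $u^j$ is of type {\it (i)},
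{\it (ii)} or {\it (iii)}. By (\ref{cond}) the series converges absolutely
and uniformly. Hence $\phi$ is continuous. It equals $1$ at the unit, and it
is central by subsection 1.3.

On $G_X$, for finite $X$, we have $\phi=\Phi_X^f$. Multiply this product
out. A choice of one summand for each orbit of $s$ is a map $c:X\to J$ that
is constant on the orbits. Moreover, $c$ is constant on the orbits exactly
when $s\gamma$ lies in the subgroup $\prod_jG_{c^{-1}(j)}$. Therefore
\[
\Phi_X^f=\sum_{c:X\to J}\Psi_c,
\]
where $\Psi_c$ equals $\bigotimes_j\Phi^{u^j}_{c^{-1}(j)}$ on this subgroup
and $0$ elsewhere. Each $\Psi_c$ is positive definite, hence so is $\phi$.
Finally, Proposition \ref{mult} applies by (\ref{formula}).
\end{proof}

\section{The properties of the asymptotic operator.}\label{three}

From now on $\phi$ is an arbitrary indecomposable character of $G$, so that
$\M$ is a factor. Let $\M_{\hat n}$ be the $W^*$-algebra generated by the
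group $G_{\N\setminus\{n\}}$.

For $g,g'\in G$, the number
$\left((1,m)g\xi,g'\xi\right)=\phi\left(g'^{-1}(1,m)g\right)$ is the same
for all $m>1$ outside the supports of $g$ and $g'$, as one sees by
conjugating with a transposition $(m,m')$. Hence the weak limit
\[
\Ok=\wlim_{m\to\infty}\,(1,m)
\]
exists. It is a self-adjoint contraction in $\M$. Let $\Alg$ be the
$W^*$-algebra generated by $\Ok$ and $\Gamma$.

The algebra $\Alg$ commutes with $\M_{\hat1}$ and is contained in
$\M_{\hat n}$ for each $n\ne1$, because both statements hold for its
generators. So for $a\in\Alg$ we may define $a^{(i)}=sas^{-1}$, where $s$ is
any permutation with $s(1)=i$. Conjugating, we obtain
\begin{equation}\label{local}
sa^{(i)}s^{-1}=a^{(s(i))},\qquad
a^{(i)}\in\M_{\hat\imath}'\cap\M_{\hat n}\ \ (n\ne i),\qquad
\Ok^{(i)}=\wlim_{m\to\infty}\,(i,m).
\end{equation}
In particular, $a^{(i)}$ and $b^{(j)}$ commute when $i\ne j$. For
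$\gamma\in\Gamma^n$ we have $\gamma=\gamma_1^{(1)}\cdots\gamma_n^{(n)}$.

The next lemma says that an index which occurs only once may be sent to
infinity. Its first rule is a form of Thoma's multiplicativity, and its
second is a tracial form of \cite[(1.5)]{Ok}.

\begin{Lm}\label{remove}
If $x\in\M_{\hat n}$, $a\in\Alg$ and $i\ne n$, then
\begin{align}
\tau\big(x\,a^{(n)}\big)&=\tau(x)\,\tau(a),\label{R1}\\
\tau\big(x\,(i,n)\big)&=\tau\big(x\,\Ok^{(i)}\big).\label{R2}
\end{align}
\end{Lm}

\begin{proof}
Both sides are linear and weakly continuous in $x$, so we may take
$x\in G_{\N\setminus\{n\}}$. For large $m$ the transposition $(n,m)$
commutes with $x$, and conjugation by it gives
\[
\tau\big(x\,a^{(n)}\big)=\tau\big(x\,a^{(m)}\big),\qquad
\tau\big(x\,(i,n)\big)=\tau\big(x\,(i,m)\big).
\]
Letting $m\to\infty$ in the second equality proves (\ref{R2}). By
(\ref{local}), a weak cluster point of the bounded sequence $a^{(m)}$
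commutes with $G$. Since $\M$ is a factor, it is a scalar, and its trace is
$\tau(a)$. This proves (\ref{R1}).
\end{proof}

\begin{Lm}\label{central}
The operator $\Ok$ lies in the center of $\Alg$.
\end{Lm}

\begin{proof}
For $a,b\in\Alg$, rule (\ref{R2}) with $x=ba$ gives
\[
\tau(a\Ok b)=\tau\big(a\,(1,2)\,b\big)=\tau\big((1,2)\,a^{(2)}b^{(1)}\big).
\]
Conjugation by $(1,2)$ shows that the right side is symmetric in $a$ and
$b$. Hence $\tau(a\Ok b)=\tau(b\Ok a)=\tau(\Ok ab)$. Now take
$b=(a\Ok-\Ok a)^*$ and use faithfulness.
\end{proof}

\section{A proof of the main result.}\label{four}

Two more lemmas are needed. The first expresses $\tau$ through its
restriction to $\Alg$, and the second determines the structure of $\Alg$.

\begin{Lm}\label{cycles}
For $s\in\Sym_n$ and $a_1,\ldots,a_n\in\Alg$,
\begin{equation}\label{cyc}
\tau\big(s\,a_1^{(1)}\cdots a_n^{(n)}\big)=\prod_{p\in\{1,\ldots,n\}/s}
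\tau\big(\Ok^{|p|-1}\,a_k\,a_{s^{-1}(k)}\cdots a_{s^{1-|p|}(k)}\big),
\end{equation}
where in each factor $k$ is any point of $p$.
\end{Lm}

\begin{proof}
By Lemma \ref{central} the choice of $k$ does not matter. We use induction
on $n$, the case $n=1$ being trivial. Put
$y=a_1^{(1)}\cdots a_{n-1}^{(n-1)}\in\M_{\hat n}$.

If $s(n)=n$, then (\ref{R1}) with $x=sy$ splits off the factor $\tau(a_n)$,
and the induction hypothesis applies.

Otherwise put $i=s^{-1}(n)$ and write $s=t\,(i,n)$. Here $t\in\Sym_{n-1}$
arises from $s$ by deleting $n$ from its cycle. By (\ref{local}), and by
(\ref{R2}) with $x=yta_n^{(i)}$,
\[
\tau\big(s\,a_n^{(n)}y\big)=\tau\big(t\,a_n^{(i)}\,(i,n)\,y\big)
=\tau\big(t\,(a_n\Ok)^{(i)}\,y\big).
\]
So the left side of (\ref{cyc}) is unchanged if we replace $n$ by $n-1$, $s$
by $t$, and $a_i$ by $a_n\Ok a_i$. The right side is unchanged too, since
$\Ok$ is central and, for $k=n$, the word in (\ref{cyc}) begins with
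$\Ok^{|p|-1}a_na_i$.
\end{proof}

Fix $\varepsilon\in(0,1]$ and a sign $\sigma=\pm1$. Let
$Z_{\sigma,\varepsilon}$ be the spectral projection of $\sigma\Ok$ for the
interval $[\varepsilon,1]$. It is central in $\Alg$, and $|\Ok|=\sigma\Ok$
is invertible in $Z_{\sigma,\varepsilon}\Alg$.

\begin{Lm}\label{integer}
For every non-zero projection $E\in Z_{\sigma,\varepsilon}\Alg$, the number
$\nu=\tau\left(E|\Ok|^{-1}\right)$ is a positive integer.
\end{Lm}

\begin{proof}
The operator $a=E|\Ok|^{-1}$ is positive and non-zero, so $\nu>0$. Since
$\Ok a=\sigma E$, we have $\tau(\Ok^{l-1}a^l)=\sigma^{l-1}\nu$ for all
$l\ge1$. Put $A=a^{(1)}\cdots a^{(n)}$. It is positive, being a product of
commuting positive operators. If $s\in\Sym_n$ has $c(s)$ orbits on
$\{1,\ldots,n\}$, then by Lemma \ref{cycles}
\[
\tau(sA)=\sigma^{n-c(s)}\nu^{c(s)}.
\]
The operator $P=\frac1{n!}\sum_{s\in\Sym_n}(-\sigma)^{n-c(s)}s$ is an
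orthogonal projection: it is the antisymmetrizer for $\sigma=1$ and the
symmetrizer for $\sigma=-1$. As $\tau(PA)=\tau(PAP)\ge0$, we get
\[
0\le n!\,\tau(PA)=\sum_{s\in\Sym_n}(-1)^{n-c(s)}\nu^{c(s)}
=\nu(\nu-1)\cdots(\nu-n+1).
\]
The last equality follows by induction, because the point $n$ either forms a
cycle of its own (a factor $\nu$) or is inserted after one of the other
$n-1$ points (a factor $-1$ each). If $\nu$ were not an integer, the product
would be negative for $n=\lfloor\nu\rfloor+2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{mainth}}]
Sufficiency is Proposition \ref{exist}. For necessity, Lemma \ref{cycles}
with $a_k=\gamma_k$ gives (\ref{formula}) with
\[
f_l(h)=\tau\big(\Ok^{l-1}h\big)\qquad(h\in\Gamma).
\]
It remains to bring these functions to the form (\ref{fl}).

By Lemma \ref{integer}, each non-zero projection
$E\in Z_{\sigma,\varepsilon}\Alg$ satisfies
\[
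\tau(E)\ge\varepsilon\,\tau\left(E|\Ok|^{-1}\right)\ge\varepsilon.
\]
So an orthogonal family of such projections has at most $1/\varepsilon$
members. In a largest family the projections $E_i$ are minimal and add up to
$Z_{\sigma,\varepsilon}$. Since $\dim E_i\Alg E_j\le1$, the algebra
$Z_{\sigma,\varepsilon}\Alg$ is finite-dimensional, and hence a direct sum
of full matrix algebras. Letting $\varepsilon\to0$ for both signs, we obtain
an at most countable decomposition into central projections of $\Alg$,
\[
I=Z_0+\sum_{j\ge1}Z_j,
\]
where $Z_0$ projects onto $\ker\Ok$ and each $Z_j\Alg$ with $j\ge1$ is a
full matrix algebra.

Let $j\ge1$. By Lemma \ref{central}, $\Ok Z_j=r_jZ_j$ for a real number
$r_j\ne0$. Therefore the matrices $\varrho_j(h)=Z_jh$ generate $Z_j\Alg$,
and $\varrho_j$ is a finite-dimensional irreducible representation of
$\Gamma$. It is continuous, because
$\|(h-I)g\xi\|^2=2-2\operatorname{Re}\phi(h)$ for all $g\in G$. On $Z_j\Alg$
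we have $\tau=\tau(E)\Tr$, where $E$ is a minimal projection. By Lemma
\ref{integer}, $\tau(E)=m_j|r_j|$ for a positive integer $m_j$. Thus
\begin{equation}\label{final}
f_l(h)=\mathbf 1_{\{l=1\}}\,\tau(Z_0h)
+\sum_{j\ge1}m_j\,|r_j|\,r_j^{\,l-1}\Tr\varrho_j(h).
\end{equation}

List each pair $(|r_j|,\varrho_j)$ exactly $m_j$ times, among the
$(\alpha_k,\varrho_k^+)$ if $r_j>0$ and among the $(\beta_k,\varrho_k^-)$ if
$r_j<0$. Setting $l=1$ and $h=e$ in (\ref{final}) gives (\ref{cond}) with
$\delta=\tau(Z_0)$. In particular, both lists are summable, so they can be
put in non-increasing order. If $\delta>0$, then
$\chi_0(h)=\delta^{-1}\tau(Z_0h)$ is the normalized character of the
representation $\varrho^0(h)=Z_0h$, which generates the finite $W^*$-algebra
$Z_0\Alg$. If $\delta=0$, then $Z_0=0$ and we take $\varrho^0$ trivial. In
both cases (\ref{final}) becomes (\ref{fl}).
\end{proof}

\end{document}
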